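\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Optimal Witnesses of Multipartite Entanglement Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much noise can be tolerated by an $N$-qubit entanglement witness built from $N$-point correlation functions. Witnesses tuned to the GHZ state certify that more than $M$ qubits are entangled when the visibility exceeds $2^{1-\lceil N/M\rceil}$. We show that a single witness, formed from the correlations of a typical pure state, lowers this threshold by a factor of order $(2/3)^{N-M}$. For $M\geq15\sqrt N$ it is asymptotically optimal, including the constant, among all linear and nonlinear criteria that use these correlations. In particular, the threshold for genuine $N$-partite entanglement falls from $1/2$ to $1/3$. We illustrate the result with stabilizer states, for which $1/3$ is approached with $O(N)$ measurement settings. Under local depolarizing noise, the certifiable number of entangled qubits changes from bounded to proportional to $N$ when the depolarizing parameter crosses $2/3$.
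\end{abstract}
\maketitle

\section{Introduction}

Once an experiment on many qubits is known to produce entanglement, one wants to know how many of the qubits are entangled with each other \cite{SM,review}. A convenient source of such information is the set of $N$-point correlation functions, for which each qubit is measured along some axis and only the product of the outcomes is kept. White noise, independent depolarization of the qubits and symmetric readout errors all multiply these functions by a common factor, the visibility. A test based on them can therefore be judged by one number, the visibility at which it stops working.

Kaszlikowski and Kay \cite{KK} showed that one such test resolves a whole hierarchy, or strata, of entanglement. Their strongest witness measures the coherence of a GHZ state. It shows that fewer than $j$ qubits are separable at visibilities above $2^{-j}$, and that more than $M$ qubits are genuinely entangled at visibilities above $2^{1-\lceil N/M\rceil}$. The same ladder, with a factor of two for each additional block of qubits, appears in Refs.~\cite{LZ,SU}, and most recently in the randomized test of Ref.~\cite{WCL}. Criteria based on norms of the correlation tensor \cite{geo,LMPZ,VH,KH,KIWG} apply to wider families of states. To our knowledge, however, the GHZ ladder has remained the best set of thresholds for these strata at large $N$, and the limit of the method has not been identified. Tests that also use lower-order correlations can tolerate more white noise \cite{JMG,depth}. They are outside the class studied here, and every statement of optimality below refers to $N$-point correlations.

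In this paper, we find that limit and a witness that reaches it. We first show that the correlations of any state, reduced by an explicit factor, can be reproduced by a state that is separable across a given partition. We then prove a matching bound, for all partitions at once, on the geometric witness of Badzi\c{a}g et al.~\cite{geo} when it is built from a random pure state. For large $N$ the resulting thresholds improve on every stratum of Ref.~\cite{KK}, and the improvement in the threshold for $M$-party entanglement is exponential in $N-M$. Finally, we give stabilizer versions of the witness that need few measurement settings.

\section{Witnessing Separability and Multipartite Entanglement}

For $m$ qubits and $\vec l\in\{x,y,z\}^m$, let $\sigma_{\vec l}$ be the corresponding product of Pauli operators and let $T_{\vec l}(\rho)=\Tr(\rho\sigma_{\vec l})$. We will use the following result, proved for odd $m$ in Ref.~\cite{Tran} and for even $m$ in Ref.~\cite{ES}:
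\begin{equation}
\max_\rho\sum_{\vec l}T_{\vec l}(\rho)^2=L_m=
\begin{cases}2^{m-1}&m\text{ odd},\\2^{m-1}+1&m\text{ even},\end{cases}
\label{eqn:L}
\end{equation}
with the maximum attained by the GHZ state. The numbers $\lambda_m=L_m/3^m=\frac13,\frac13,\frac4{27},\frac19,\ldots$ are non-increasing. For a partition $\cP$ of the $N$ qubits into blocks of sizes $m_1\geq\dots\geq m_k$, we define
\begin{equation}
\eta(\cP)=\prod_{b=2}^k\lambda_{m_b}
=\left(\frac23\right)^{N-m_1}\prod_{b=2}^k\frac{L_{m_b}}{2^{m_b}}.
\label{eqn:eta}
\end{equation}

A state is $\cP$-separable if it is a mixture of pure states that factorize across the blocks. Mixing over all partitions with $k$ blocks gives the $k$-separable states. Mixing over all partitions whose blocks have at most $M$ qubits gives the $M$-producible states, and a state outside this class has entanglement depth greater than $M$.

For any such class, the \emph{critical visibility} is the largest $v$ such that, for every state $\tau$, some member of the class has the correlations $vT(\tau)$. At or below this value, no function of the $N$-point correlations can exclude the class, whichever state was prepared. Conversely, suppose that a real combination $W$ of the $\sigma_{\vec l}$ has mean value 1 in some state and at most $w$ on the class. Then $W$ excludes the class at all visibilities above $w$, and the critical visibility is at most $w$.

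\subsection{Conditions for Separability}

For every state $\tau$ and every partition $\cP$, there is a $\cP$-separable state $\rho$ with
\begin{equation}
T_{\vec l}(\rho)=\eta(\cP)\,T_{\vec l}(\tau)\quad\text{for all }\vec l.
\label{eqn:limit}
\end{equation}
To prove this, we generalize the measure-and-prepare map that shrinks a Bloch vector by $1/3$ \cite{MP}. Let $G_U$ be the projector on the $m$-qubit GHZ state rotated by $U\in SU(2)^{\otimes m}$. The operators $2^mG_U\,dU$, with $dU$ the Haar measure, form a POVM. Consider the channel that performs this measurement and prepares $G_U$. A random rotation matrix obeys $\int O_{ai}=0$ and $\int O_{ai}O_{a'i'}=\delta_{aa'}\delta_{ii'}/3$. Expanding $G_U$ in Pauli operators, we therefore find that in the Heisenberg picture
$$
\sigma_{\vec l}\mapsto 2^m\!\int T_{\vec l}(G_U)\,G_U\,dU=\frac{L_m}{3^m}\,\sigma_{\vec l}.
$$
Applying the channel to every block except the largest gives a $\cP$-separable state that satisfies Eqn.~(\ref{eqn:limit}). Smaller visibilities are obtained by adding white noise.

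The critical visibility of a class is thus at least the largest $\eta(\cP)$ among its partitions.

\subsection{Entanglement Witnesses}

To a pure state $\psi$ we associate the operator
\begin{equation}
W_\psi=\frac{\sum_{\vec l}T_{\vec l}(\psi)\,\sigma_{\vec l}}{\sum_{\vec l}T_{\vec l}(\psi)^2},
\label{eqn:W}
\end{equation}
whose mean value is $v$ when $\psi$ is prepared with visibility $v$. This is the linear form of the criterion of Refs.~\cite{geo,LMPZ}. The difficulty in using it lies in bounding its value on partially separable states.

Our main result is the following bound. \emph{There is an absolute constant $C$ such that, for a Haar-random $N$-qubit state $\psi$, with probability $1-O(1/N)$, every partition $\cP$ and every $\cP$-separable state $\rho$ satisfy}
\begin{align}
|\Tr(W_\psi\rho)|&\leq\eta(\cP)+\epsilon_{N,M},\label{eqn:main}\\
\epsilon_{N,M}&=N^C\,2^{-M/200}\,(2/3)^{N-M},\nonumber
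\end{align}
\emph{where $M$ is the size of the largest block. If all the other blocks are single qubits, $\epsilon_{N,M}$ may be multiplied by $2^{-(N-M)/2}$.}

The proof is in the Appendix, and we have not optimized the constant 200. By Eqn.~(\ref{eqn:limit}), the term $\eta(\cP)$ cannot be lowered for any witness. In the rest of this section we fix one state $\psi$ for which the bound holds. We will use that $\epsilon_{N,M}$ increases with $M$.

\subsection{$W_\psi$ as a witness of partial separability}

Suppose that $\rho$ is a mixture of pure states in each of which some $j$ qubits are individually separable, with $1\leq j\leq N-1$. The relevant partitions have $M=N-j$ and $\eta=3^{-j}$, so
\begin{equation}
|\Tr(W_\psi\rho)|\leq3^{-j}+N^C\,2^{-(N-j)/200}\left(\frac{\sqrt2}{3}\right)^{j}.
\label{eqn:j}
\end{equation}
The second term is at most $N^C2^{-N/200}2^{-j}$. For large $N$, the bound is therefore below the threshold $2^{-j}$ of Ref.~\cite{KK} for every $j$. For $j\leq N/250$ it equals $(1+o(1))3^{-j}$, which is optimal. At the other extreme, $j=N-1$, it excludes full separability at visibility $(\sqrt2/3)^N$, up to a polynomial factor. This is exponentially smaller than $2^{1-N}$.

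For a partition into $k$ blocks we have $\eta\leq3^{1-k}$, with equality when $k-1$ of the blocks are single qubits. The error is at most $\epsilon_{N,N-k+1}$, which is $o(3^{1-k})$ for $k\leq N/250$. In this range the critical visibility for $k$-separability is consequently
\begin{equation}
(1+o(1))\,3^{1-k},
\label{eqn:k}
\end{equation}
to be compared with $2^{1-k}$ in Refs.~\cite{LZ,SU,WCL}.

\subsection{$W_\psi$ as a witness of multipartite entanglement}

Let $v_{N,M}$ be the critical visibility for the $M$-producible states, with $M<N$. Let $\eta_{N,M}$ be the largest $\eta(\cP)$ among partitions whose blocks have at most $M$ qubits. Eqns.~(\ref{eqn:limit}) and (\ref{eqn:main}) give
\begin{equation}
\eta_{N,M}\leq v_{N,M}\leq\eta_{N,M}+\epsilon_{N,M},
\label{eqn:depth}
\end{equation}
and the upper value is achieved by the same witness for all $M$. Since $\frac12\leq L_m/2^m\leq\frac34$, Eqn.~(\ref{eqn:eta}) shows that
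\begin{equation}
2^{1-\lceil N/M\rceil}(2/3)^{N-M}\leq\eta_{N,M}\leq(2/3)^{N-M}.
\label{eqn:range}
\end{equation}
For every $M$, then, $v_{N,M}$ equals $(2/3)^{N-M}$ up to a factor $N^{O(1)}2^{N/M}$. In particular, $v_{N,M}^{1/N}\to2/3$ whenever $M\to\infty$ and $M/N\to0$.

For $M\geq15\sqrt N$ we get more, because $\epsilon_{N,M}/\eta_{N,M}\leq N^C2^{N/M-M/200}\to0$. In this range,
\begin{align}
v_{N,M}&=(1+o(1))\,\eta_{N,M},\label{eqn:sharp}\\
\eta_{N,M}&=\kappa\,2^{1-\lceil N/M\rceil}(2/3)^{N-M},\nonumber
\end{align}
where $1\leq\kappa\leq\frac32+o(1)$. To see the upper bound on $\kappa$, note that Eqn.~(\ref{eqn:L}) applied to product states gives $\lambda_{m+m'}\geq\lambda_m\lambda_{m'}$. Merging two blocks therefore cannot decrease $\eta=\lambda_{m_1}^{-1}\prod_b\lambda_{m_b}$, and we may assume that at most one block has $M/2$ qubits or fewer. That block contributes at most $3/4$ to the last product in Eqn.~(\ref{eqn:eta}). Each of the others contributes at most $\frac12+2^{-M/2}$, and there are at least $\lceil N/M\rceil$ blocks in all.

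The optimal threshold is thus that of Ref.~\cite{KK} multiplied by $\kappa(2/3)^{N-M}$. For $M=N-1$ we have $\eta_{N,M}=1/3$, so genuine $N$-partite entanglement is detected at visibility $1/3+o(1)$. For $M\leq N-2$ the factor is at most $2/3+o(1)$. In the remaining range $2\leq M<15\sqrt N$, the upper bound in Eqn.~(\ref{eqn:depth}) is $(2/3)^{N-o(N)}$, while the GHZ threshold is at least $2^{-N/2}$. The case $M=1$ was covered by Eqn.~(\ref{eqn:j}).

\subsection{Summary}

A single measured value of $W_\psi$ bounds the number of separable qubits, the number of separable blocks and the entanglement depth. Table~\ref{tab} compares its thresholds with those of the GHZ witness. A Haar-random state is hard to prepare, and its witness has $3^N$ terms. In the next section we show that neither feature is needed to reach the optimal threshold for genuine $N$-partite entanglement.

\begin{table}[t]
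\caption{Visibility above which each class is excluded. The last column is asymptotically optimal for $j,k\leq N/250$ and $M\geq15\sqrt N$.}
\label{tab}
\begin{tabular}{lcc}
\hline\hline
Class & GHZ witness & $W_\psi$\\
\hline
Biseparable & $1/2$ & $1/3$\\
$j$ separable qubits & $2^{-j}$ & $3^{-j}$\\
$k$-separable & $2^{1-k}$ & $3^{1-k}$\\
$M$-producible & $2^{1-\lceil N/M\rceil}$ & $\kappa\,2^{1-\lceil N/M\rceil}(2/3)^{N-M}$\\
\hline\hline
\end{tabular}
\end{table}

\section{Examples}

\subsection{Stabilizer States}

If $\psi$ is a stabilizer state, $W_\psi$ is the average of the $n$ stabilizers that act nontrivially on every qubit. We call these the full stabilizers. Witnesses made from stabilizers were developed in Ref.~\cite{TG}.

Let $A$ be a set of $m$ qubits on which $\psi$ is maximally mixed, and let $n_{\vec l}$ count the full stabilizers that act as $\sigma_{\vec l}$ on $A$. Every state $\rho$ that is separable between $A$ and the rest obeys
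\begin{equation}
|\Tr(W_\psi\rho)|\leq\max_\chi\frac1n\sum_{\vec l}n_{\vec l}\,T_{\vec l}(\chi)^2,
\label{eqn:stab}
\end{equation}
where $\chi$ ranges over $m$-qubit states. Indeed, a Clifford operation on the rest converts $\psi$ into $m$ Bell pairs between $A$ and a set $A'$, with the other qubits in $\ket0$ \cite{Fattal}. Each full stabilizer becomes $\sigma_{\vec l}\otimes\sigma_{\vec l}^T$ times a string of $\sigma_z$ on the other qubits. Measuring those qubits in the $\sigma_z$ basis bounds the mean value by the maximum of $n^{-1}\sum_{\vec l}n_{\vec l}|T_{\vec l}(\chi)T_{\vec l}(\chi')|$ over states $\chi,\chi'$. The Cauchy-Schwarz inequality then gives Eqn.~(\ref{eqn:stab}).

\subsection{Hexacode State}

The six-qubit state defined by the hexacode \cite{CRSS} is maximally mixed on any three qubits, and its nontrivial stabilizers have weight 4 or 6. Each Pauli string on three given qubits therefore extends to exactly one stabilizer.

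Fix a string $\sigma_{\vec l}$ on two qubits. Its four extensions contain exactly one identity on each of the other four qubits. These identities occur in pairs, so two of the extensions are full. It follows that $n=18$, and that $n_{\vec l}=6$, $n_{\vec l}=2$ and $n_{\vec l}\leq1$ for $m=1,2,3$ respectively. By Eqns.~(\ref{eqn:L}) and (\ref{eqn:stab}), the bounds for the three types of cut are $1/3$, $1/3$ and $2/9$.

Eighteen settings thus certify genuine six-partite entanglement at every visibility above $1/3$. By Eqn.~(\ref{eqn:limit}), this is exactly the critical visibility for $N=6$.

\subsection{Random Stabilizer States}

Let $\psi$ be a uniformly random stabilizer state. We claim that there is a constant $c>0$ such that, with probability $1-O(1/N)$,
\begin{equation}
|\Tr(W_\psi\rho)|\leq\lambda_m+O(e^{-cN})
\label{eqn:rs}
\end{equation}
for every set $A$ of $m\leq N/2$ qubits and every $\rho$ that is separable between $A$ and the rest.

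Up to signs, the stabilizer group is a random maximal isotropic subspace of $\mathbb F_2^{2N}$. It contains a given isotropic subspace of dimension $i$ with probability $\pi_i=\prod_{i'=0}^{i-1}(2^{N-i'}+1)^{-1}$. Put $\bar n=3^N\pi_1$. The number $n_{\vec l}$ counts members of a set of $q=3^{N-m}$ strings, among which there are $(q^2\pm q)/2$ commuting ordered pairs. Since $\pi_2\leq2\pi_1^2$, it has mean $3^{-m}\bar n$ and variance at most twice that mean. The case $m=0$ shows that $n/\bar n$ is exponentially close to 1 with high probability.

First take $m\leq N/10$. There are at most $2^{0.469N}$ such sets, and at most $2^{0.63N}$ strings of weight up to $N/10$. With high probability none of these strings, other than the identity, is a stabilizer, so Eqn.~(\ref{eqn:stab}) applies. As $\sum T_{\vec l}^4\leq L_m$, its right-hand side is at most
$$
\frac{\bar n}{n}\left(\lambda_m+\sqrt{\xi_A}\right),\qquad
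\xi_A=\frac{L_m}{\bar n^2}\sum_{\vec l}\left(n_{\vec l}-3^{-m}\bar n\right)^2.
$$
The sum of $\xi_A$ over all these sets has mean at most $2\cdot2^{0.569N}/\bar n=O(2^{-0.015N})$. Markov's inequality gives Eqn.~(\ref{eqn:rs}).

Now take $N/10<m\leq N/2$. The strings supported on $A$ have at most $4\cdot2^{i(N-i)}$ subspaces of dimension $i$. The probability that the group contains one of them, for any $A$, is at most $4\cdot2^{N-i^2/2}$. With high probability, then, the stabilizers supported on any such $A$ span fewer than $2\sqrt N$ dimensions. Every vector of the stabilizer eigenbasis has squared overlap at most $2^{2\sqrt N-N/10}$ with any product state, and so
$$
|\Tr(W_\psi\rho)|^4\leq\Tr(W_\psi^4\rho)\leq2^{2\sqrt N-N/10}\,\Tr W_\psi^4 .
$$
Here $2^{-N}n^4\,\Tr W_\psi^4$ counts the quadruples of full stabilizers whose product is the identity. At most $3n^2$ of them contain a repetition. The others span three dimensions, and their expected number is at most $21^N\pi_3\leq8(21/8)^N$. Hence $\Tr W_\psi^4=O(N)(28/27)^N$ with probability $1-O(1/N)$. Since $\log_2(28/27)<0.053$, Eqn.~(\ref{eqn:rs}) follows for these cuts too.

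The number of settings can now be reduced. Draw $\lceil2N/\delta^2\rceil$ full stabilizers independently and let $W'$ be their average, so that $\bra\psi W'\ket\psi=1$. All of these operators commute, and Hoeffding's inequality for each of the $2^N$ eigenvalues gives $\|W'-W_\psi\|\leq\delta$ with probability at least $1-2^{N+1}e^{-N}$. Thus $O(N/\delta^2)$ settings certify genuine $N$-partite entanglement at visibility $1/3+\delta+o(1)$.

\subsection{Local Depolarizing Noise}

Suppose that the Bloch vector of each qubit is shrunk by a fixed factor $p<1$, so that the visibility is $p^N$. The GHZ witness then fails for every $M\geq1/\log_2(1/p)$. The depth that it certifies stays bounded as $N$ grows.

For $p>2/3$, Eqns.~(\ref{eqn:depth}) and (\ref{eqn:range}) show that the witness $W_\psi$ of a Haar-random state certifies a depth of
$$
\left(1-\frac{\ln p}{\ln(2/3)}\right)N-O(\log N).
$$
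They also show that no state and no $N$-point criterion can improve on this by more than $O(\log N)$. At $p=0.9$, for instance, the certified depth is about $0.74N$, while the GHZ witness certifies at most 7.

For $p<2/3$, Eqn.~(\ref{eqn:range}) gives $p^N\leq\eta_{N,M}$ as soon as $2^{-1/M}\geq3p/2$. No $N$-point criterion can then certify a depth beyond a constant that depends only on $p$. The transition between the two regimes is therefore exactly at $p=2/3$.

\section{Summary}

We have found the visibility that $N$-point correlations require in order to certify entanglement strata. For depth greater than $M$, it is given to leading order by Eqn.~(\ref{eqn:sharp}) whenever $M\geq15\sqrt N$, and for $k$-separability by Eqn.~(\ref{eqn:k}) whenever $k\leq N/250$. One witness attains all of these values, and for large $N$ it improves on every threshold of Ref.~\cite{KK}. For genuine $N$-partite entanglement the optimum is $1/3$. The hexacode state attains it exactly, and random stabilizer states approach it with linearly many settings.

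Two questions remain. For $M<15\sqrt N$, our upper and lower bounds differ by a factor of up to $N^{O(1)}2^{N/M}$, so we have not determined the optimal exponential rate at fixed $M$, which includes full separability. It would also be useful to know whether efficiently preparable states satisfy Eqn.~(\ref{eqn:main}) for partitions with many blocks.

\appendix

\section{Derivation of the bound on $W_\psi$}

In this appendix we prove Eqn.~(\ref{eqn:main}). By convexity it suffices to treat pure product states $\bigotimes_b\chi_b$. Gaussian estimates on nets are a standard tool in entanglement theory \cite{AS}, and Bri\"et and Vidick \cite{BV} applied them to the Pauli coefficients of a random vector to construct Bell inequalities. A single union bound does not give the constant $\eta(\cP)$, so we will separate the few terms that contribute to it from the rest.

Throughout, $N$ is large and $x\lesssim y$ means $x\leq N^Cy$, where $C$ denotes an absolute constant that may change from line to line. The operator and Hilbert-Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. For a vector $u$, we write $u_s$ for the reduction of $\proj u$ to a set $s$ of qubits. For a partition whose largest block has $M$ qubits, we set
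\begin{gather*}
\theta=\tfrac32\,2^{-1/200},\qquad R=\lceil2^{0.01M}\rceil,\\
D_*=2^{0.55M},\qquad K=2^{0.57M}.
\end{gather*}
Note that $\log_2(3/2)>0.584$.

\subsection{Gaussian estimates}

Let $g,h$ be independent standard complex Gaussian vectors on $N$ qubits, and take $\psi=g/\|g\|$. On $m$ qubits, let
$$
\Theta(X)=2^{-m}\sum_{\vec l}\Tr(X\sigma_{\vec l})\,\sigma_{\vec l}
$$
be the orthogonal projection on the $m$-point sector \cite{ES}. We abbreviate $\Theta(\proj u)$ to $\Theta(u)$. Then $W_\psi=2^N\|g\|^2\,\Theta(g)/Q$, where $Q=\sum_{\vec l}\bra g\sigma_{\vec l}\ket g^2$.

By Wick's theorem, $\E Q=6^N$. The covariance of the terms $\vec l$ and $\vec l'$ of $Q$ is $2\cdot4^N\delta_{\vec l\,\vec l'}$ plus six traces of four Pauli strings, so $\mathrm{Var}\,Q\leq8\cdot18^N$. Chebyshev's inequality for $Q$ and $\|g\|^2$ gives
\begin{equation}
W_\psi=\left(1+O(2^{-N/4})\right)(2/3)^N\,\Theta(g)
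\label{eqn:norm}
\end{equation}
except with exponentially small probability. Since $\Theta$ is self-adjoint and $\eta(\cP)\leq(2/3)^{N-M}$, Eqn.~(\ref{eqn:main}) will follow from
\begin{equation}
\Big|\bra g\bigotimes_b\Theta(\chi_b)\ket g\Big|\leq(3/2)^N\eta(\cP)+N^C\theta^M.
\label{eqn:goal}
\end{equation}

We say that a family of vectors or operators has \emph{size} $t$, with $1\leq t\leq4^N$, if for each $\varepsilon<1/2$ it has an $\varepsilon$-net whose cardinality has logarithm $\lesssim t\log(1/\varepsilon)$. A family has size $t$ if it is parametrized by $\lesssim t$ bounded real numbers with Lipschitz constant $2^{O(N)}$. Tensor products of at most $2N$ families of size $t$ that lie in unit balls again have size $t$.

For a family of size $t$, each of the following holds for all its members, except with probability $e^{-N^3}$. If the members satisfy $\|X\|_2\leq1$, then
\begin{equation}
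|\bra gX\ket h|^2\lesssim1+t\min\left(\|Xh\|^2,\|X^\dagger g\|^2\right).
\label{eqn:G1}
\end{equation}
If the members are positive operators with $\|\omega\|\leq2$, then
\begin{equation}
\bra g\omega\ket g\lesssim1+\Tr\,\omega+t\|\omega\|.
\label{eqn:G2}
\end{equation}
For the first, $\bra gX\ket h$ is Gaussian with variance $\|Xh\|^2$ when $h$ is fixed, and symmetrically when $g$ is fixed. For the second, Gaussian concentration \cite{Versh} gives $\|\omega^{1/2}g\|\leq\sqrt{\Tr\,\omega}+\sqrt{x\|\omega\|}$ except with probability $e^{-x}$. In both cases we take a union bound over a $2^{-10N}$-net. The discretization error is negligible on the event $\|g\|^2,\|h\|^2\leq2^{N+1}$.

Counting all partitions, subsets and scales, we will use only $e^{O(N\log N)}$ families. All the estimates therefore hold together, except with probability $e^{-N^2}$.

We also need decoupling \cite{AG}. For any bounded set of traceless operators,
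\begin{equation}
\E\sup_X|\bra gX\ket g|\leq2\,\E\sup_X|\bra gX\ket h|.
\label{eqn:dec}
\end{equation}
Indeed, Jensen's inequality lets us subtract $\bra hX\ket h$ inside the left-hand side. The difference equals $\bra{g'}X\ket{h'}+\bra{h'}X\ket{g'}$, where $g',h'=(g\pm h)/\sqrt2$ are again independent standard Gaussian vectors.

Suppose we have shown that $|\bra gX\ket h|\lesssim\theta^M$ on the event above, for a collection of traceless operators with $\|X\|_2\leq4$ that ranges over all partitions. We apply Eqn.~(\ref{eqn:dec}) to the operators $X/\theta^M$. The exceptional event contributes at most $4\cdot2^Ne^{-N^2/2}$ to the right-hand side. Markov's inequality then gives $|\bra gX\ket g|\lesssim\theta^M$ for the whole collection, with probability $1-O(1/N)$.

\subsection{Expansion in spin flips}

The spin flip $F(X)=\sigma_yX^T\sigma_y$ fixes the identity and reverses the Pauli operators. Writing $F_S$ for the flip of the qubits in $S$, we have
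\begin{equation}
\Theta=\bigotimes\tfrac12(\mathrm{id}-F)=\E_S\,(-1)^{|S|}F_S,
\label{eqn:flip}
\end{equation}
where $S$ is a uniformly random subset. It cuts each block $b$ into two \emph{sides}, of dimensions $d_b\leq D_b$. The cuts of different blocks are independent, $d_b\leq2^{M/2}$, and
\begin{equation}
\E_SD_b\leq\E_S\left(2^{|S\cap b|}+2^{|b\setminus S|}\right)=2(3/2)^{m_b}.
\label{eqn:ED}
\end{equation}

Take vectors on one block, with Schmidt decompositions $u=\sum_ix_i\ket{e_i,f_i}$ and $v=\sum_jy_j\ket{e'_j,f'_j}$ across the cut. With a tilde denoting the spin flip,
\begin{equation}
X=F_S(\ket u\bra v)=\sum_{i,j}x_iy_j\ket{\tilde e'_j,f_i}\bra{\tilde e_i,f'_j}.
\label{eqn:svd}
\end{equation}
Hence $\|X\|_2=\|u\|\|v\|$, and
\begin{equation}
X^\dagger X=\tilde u_S\otimes v_{b\setminus S},\qquad XX^\dagger=\tilde v_S\otimes u_{b\setminus S}.
\label{eqn:marg}
\end{equation}
For either vector, we can arrange for its reduction to the \emph{smaller} side to appear, by choosing between $X^\dagger X$ and $XX^\dagger$. Eqn.~(\ref{eqn:G1}) leaves this choice free.

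\subsection{Splitting the state of a block}

Call the cut of block $b$ \emph{balanced} if $D_b\leq D_*$. By Hoeffding's inequality, a cut is unbalanced with probability at most $2e^{-M/200}$. An \emph{atom} is a unit vector on the block that factorizes across some balanced cut.

We split each unit vector $\chi_b$ greedily, as in the Frieze-Kannan decomposition \cite{FK}. Starting from an empty list of atoms, let $a_b$ be the projection of $\chi_b$ on their span and let $r_b=\chi_b-a_b$. While some atom has squared overlap greater than $1/R$ with $r_b$, we add it to the list. Each step raises $\|a_b\|^2$ by more than $1/R$, so there are fewer than $R$ steps. At the end,
\begin{equation}
\|a_b\|^2+\|r_b\|^2=1,
\label{eqn:pyth}
\end{equation}
and the squared Schmidt coefficients of $r_b$ are at most $1/R$ across every balanced cut.

The vectors $a_b$ that can arise, which we call \emph{structured}, form a family of size $K$. To see this, note that each new atom lies at distance at least $R^{-1/2}$ from the previous span. The matrix whose columns are the atoms thus has singular values at most $R^{1/2}$, with product at least $R^{-R/2}$. The coefficients of $a_b$ in terms of the atoms are consequently at most $R^R$. Specifying the cuts, and the $O(RD_*)$ real parameters to accuracy $\varepsilon R^{-O(R)}2^{-O(N)}$, gives size $R^2D_*\leq4K$.

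Put $\alpha_b=\proj{a_b}$ and $\Delta_b=\ket{r_b}\bra{\chi_b}+\ket{a_b}\bra{r_b}$, so that $\proj{\chi_b}=\alpha_b+\Delta_b$. Expanding the product gives
\begin{align}
\bigotimes_b\proj{\chi_b}={}&\sum_b\proj{\chi_b}\otimes\bigotimes_{b'\neq b}\alpha_{b'}\nonumber\\
&-(k-1)\bigotimes_b\alpha_b+\sum_{b<b'}Y_{bb'}.
\label{eqn:expand}
\end{align}
Here $Y_{bb'}$ collects the terms whose first two factors $\Delta$ are in blocks $b$ and $b'$. It has factors $\alpha$ in the other blocks before $b'$, and factors $\proj\chi$ in the blocks after $b'$.

\subsection{Terms with two remainders}

Fix $S$ and let $\hat D=\max_bD_b$. Let $X=\bigotimes_bF_S(\ket{u_b}\bra{v_b})$, where all the vectors have norm at most 1. Suppose that one of the two vectors of a block $b_0$, which we call marked, has squared Schmidt coefficients at most $1/R_0$, where $R_0\in\{1,R\}$. We claim that
\begin{equation}
|\bra gX\ket h|^2\lesssim\hat D\left(2^{M/2}+D_{b_0}+\hat D/R_0\right).
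\label{eqn:chain}
\end{equation}

First consider a product $\omega=\bigotimes_c\omega_c$ over all the sides, with $\omega_c\geq0$ and $\Tr\,\omega_c\leq1$. Suppose that $\|\omega_{c_0}\|\leq1/R_0$ for a side $c_0$ of $b_0$. For any other side $c$, of dimension $d_c$,
\begin{equation}
\bra h\omega\ket h\lesssim\|\omega_c\|\left(d_c+D_{b_0}+\hat D/R_0\right),
\label{eqn:prod}
\end{equation}
and likewise for $g$. To prove this, we bound $\omega_c$ by $\|\omega_c\|$ times the identity. By convexity, we may take $R_0\omega_{c_0}$ to be a projector of rank at most $R_0$, and the remaining factors to have rank one. The resulting operators have trace at most $d_c$ and norm at most $1/R_0$. They form a family of size $R_0D_{b_0}+\hat D$, so Eqn.~(\ref{eqn:G2}) applies. If no side $c$ is singled out, the same argument gives $\bra h\omega\ket h\lesssim D_{b_0}+\hat D/R_0$.

For $t=\hat D,2\hat D,\ldots,2^M$, define $X_t$ by truncating both vectors of each block $b$ to their leading $t/D_b$ Schmidt terms. These operators form a family of size $t$, and $X_{2^M}=X$. By Eqns.~(\ref{eqn:G1}) and (\ref{eqn:marg}) and the last remark, $X_{\hat D}$ satisfies Eqn.~(\ref{eqn:chain}).

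Changing the vectors one at a time, we write $X_{2t}-X_t$ as a sum of $2k$ products, each from a family of size $2t$. In each product, one vector, in a block $b$, consists of the Schmidt terms with index between $t/D_b+1$ and $2t/D_b$. Its squared coefficients are at most $D_b/t$. We apply Eqn.~(\ref{eqn:G1}), choosing the form in which this vector is reduced to the smaller side $c$ of its block. There are two cases.

If it is not a piece of the marked vector, Eqn.~(\ref{eqn:prod}) bounds the squared term, up to a polynomial factor, by
$$
1+t\cdot\frac{D_b}{t}\left(2^{M/2}+D_{b_0}+\hat D/R_0\right).
$$
If it is a piece of the marked vector, then $b=b_0$, and Eqn.~(\ref{eqn:prod}) with $R_0=1$ gives $D_{b_0}\hat D$. There are $O(N^2)$ terms in all, which proves Eqn.~(\ref{eqn:chain}). For $R_0=1$ the hypothesis is empty and, as $\hat D\geq2^{M/2}$, we get $|\bra gX\ket h|\lesssim\hat D$.

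Now $Y_{bb'}$ is a sum of four products of rank-one operators, each containing both $r_b$ and $r_{b'}$. We expand $\Theta(Y_{bb'})$ by Eqn.~(\ref{eqn:flip}). If $S$ cuts $b$ or $b'$ in a balanced way, Eqn.~(\ref{eqn:chain}) with $R_0=R$ bounds the term by $\sqrt{\hat DD_*}+\hat D/\sqrt R$. Otherwise we use the bound $\hat D\leq\sum_{b''}D_{b''}$. Each $D_{b''}$ is independent of at least one of the two unbalanced cuts. Averaging with Eqn.~(\ref{eqn:ED}), we obtain
\begin{align*}
|\bra g\Theta(Y_{bb'})\ket h|\lesssim{}&\sqrt{(3/2)^MD_*}\\
&+(3/2)^M\left(R^{-1/2}+e^{-M/200}\right),
\end{align*}
which is $\lesssim\theta^M$. The operator is traceless, so decoupling gives
\begin{equation}
|\bra g\Theta(Y_{bb'})\ket g|\lesssim\theta^M.
\label{eqn:two}
\end{equation}

\subsection{Terms with one arbitrary block}

Fix a block of $m\leq M$ qubits, and a family of size $K$ of Hermitian operators $Z$ on the other qubits, with $\|Z\|_2\leq1$. Let $\chi=a+r$ be a vector on the block, where $a$ is structured or zero, and $\chi$, $a$ and $r$ have norm at most 1. We claim that, uniformly in these choices,
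\begin{equation}
|\bra g\Theta(\chi)\otimes Z\ket g|\leq(3/2)^m\|Z\|\,\|r\|^2+N^C\theta^M.
\label{eqn:one}
\end{equation}
Passing to a $2^{-10N}$-net, we may assume that the family is finite, with cardinality of logarithm $\lesssim K$. Write $Z=Z'+Z''$, where $Z'$ contains the eigenvalues of modulus greater than $1/R$. Then $Z'$ has rank $\nu\leq R^2$, and $\|Z''\|\leq1/R$. For a cut of the block, let $s$ and $\bar s$ be the smaller and larger sides, of dimensions $d$ and $D$.

We start with $Z''$. For fixed $S$, divide the Schmidt terms of $\chi$ into groups with index in $[2^i,2^{i+1})$. This splits $F_S(\proj\chi)\otimes Z''$ into $O(N^2)$ terms, one for each pair of groups. If $i$ labels the later group of a pair, the term belongs to a family of size $2^iD+K$.

We use Eqn.~(\ref{eqn:G1}) in the form in which this group is reduced to $s$, and bound that reduction by $2^{-i}$ times the identity. By convexity we may replace the other reduction by a pure state $\proj e$. The operators $\openone_s\otimes\proj e\otimes Z''^2$ have trace at most $d$ and norm at most $R^{-2}$, and they form a family of size $D+K$. By Eqn.~(\ref{eqn:G2}), the square of each term is
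$$
\lesssim(D+K)\left(d+(D+K)/R^2\right).
$$
Taking square roots and averaging over $S$, with $d\leq2^{M/2}\leq K$ and $dD\leq2^M$, gives
$$
|\bra g\Theta(\chi)\otimes Z''\ket h|\lesssim K+(3/2)^M/R\lesssim\theta^M.
$$
This operator is traceless, so by decoupling the same bound holds with $h$ replaced by $g$.

The leading term comes from $Z'$. For a vector $\phi$ on the block, put $\phi_{ji}=\langle\tilde e_j,f_i\ket\phi$ in the Schmidt bases of $\chi$. Eqn.~(\ref{eqn:svd}) and the Cauchy-Schwarz inequality give
\begin{align*}
|\bra\phi F_s(\proj\chi)\ket\phi|&\leq\sum_{i,j}x_ix_j|\phi_{ji}||\phi_{ij}|\\
&\leq\sum_{i,j}x_i^2|\phi_{ji}|^2\leq\Tr(\phi_{\bar s}\chi_{\bar s}).
\end{align*}
Flipping $\bar s$ in place of $s$ amounts to replacing $\phi$ by $\tilde\phi$. Pairing each subset in Eqn.~(\ref{eqn:flip}) with its complement in the block, we find
$$
|\bra\phi\Theta(\chi)\ket\phi|\leq\tfrac12\,\E_S\Tr\left[(\phi_{\bar s}+\tilde\phi_{\bar s})\chi_{\bar s}\right].
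$$
We apply this to the $\nu$ components of $g$ along the eigenvectors of $Z'$, which are independent standard Gaussian vectors on the block. The result is
\begin{equation}
|\bra g\Theta(\chi)\otimes Z'\ket g|\leq\tfrac12\|Z\|\,\E_S\bra\chi\openone_s\otimes V\ket\chi.
\label{eqn:V}
\end{equation}
Here $V=GG^\dagger+(J\bar G)(J\bar G)^\dagger$, where $G$ is a $D\times d\nu$ standard Gaussian matrix, $\bar G$ is its complex conjugate, and $J$ is the product of $\sigma_y$ over $\bar s$. Note that $d\nu\leq2^{M/2}R^2\leq4K$.

For fixed vectors with $\|y\|^2+\|z\|^2=1$, we have $\E\|Gy+J\bar Gz\|^2=D$, since a product of two entries of $\bar G$ has mean zero. The norm $\|Gy+J\bar Gz\|$ is a $\sqrt2$-Lipschitz function of $G$. Gaussian concentration, with a union bound over $Z$ and over a $2^{-10N}$-net of the pairs $(y,z)$, gives
$$
\|V\|^{1/2}\leq\sqrt D+N^C\sqrt K
$$
except with probability $e^{-N^3}$.

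On structured vectors $V$ is much smaller. If $\Pi$ projects on the range of $Z'$, then Eqn.~(\ref{eqn:G2}), for a family of size $K$, gives
\begin{align*}
\bra a\openone_s\otimes V\ket a&=\bra g\openone_s\otimes(a_{\bar s}+\tilde a_{\bar s})\otimes\Pi\ket g\\
&\lesssim d\nu+K\lesssim K.
\end{align*}
By the triangle inequality for the seminorm defined by $V$,
$$
\bra\chi\openone_s\otimes V\ket\chi\leq\left(\sqrt D\,\|r\|+N^C\sqrt K\right)^2.
$$
We insert this in Eqn.~(\ref{eqn:V}) and use Eqn.~(\ref{eqn:ED}). The leading term is at most $(3/2)^m\|Z\|\|r\|^2$, and the rest is $\lesssim\sqrt{(3/2)^MK}+K\lesssim\theta^M$. This proves Eqn.~(\ref{eqn:one}).

\subsection{Combining the estimates}

We apply $\Theta$ to Eqn.~(\ref{eqn:expand}) and take the mean value in $g$. The terms $Y_{bb'}$ are controlled by Eqn.~(\ref{eqn:two}). For the others, we use Eqn.~(\ref{eqn:one}) with $Z=\bigotimes_{b'\neq b}\Theta(a_{b'})$, which ranges over a family of size $K$. The term $\bigotimes_b\alpha_b$ is the case $r=0$, so it contributes only to the error.

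For any unit vector $\phi$ on a block, Eqn.~(\ref{eqn:L}) and the Cauchy-Schwarz inequality give $|\bra\phi\Theta(a_b)\ket\phi|\leq2^{-m_b}L_{m_b}\|a_b\|^2$. Up to $N^C\theta^M$, the left-hand side of Eqn.~(\ref{eqn:goal}) is therefore at most
$$
(3/2)^N\sum_b\|r_b\|^2\prod_{b'\neq b}\lambda_{m_{b'}}\|a_{b'}\|^2 .
$$
As $\lambda_m$ is non-increasing, $\prod_{b'\neq b}\lambda_{m_{b'}}\leq\eta(\cP)$ for every $b$. By Eqn.~(\ref{eqn:pyth}),
$$
\sum_b\|r_b\|^2\prod_{b'\neq b}\|a_{b'}\|^2\leq\prod_b\left(\|a_b\|^2+\|r_b\|^2\right)=1.
$$
This establishes Eqn.~(\ref{eqn:goal}), and with it Eqn.~(\ref{eqn:main}).

Finally, suppose that the other $j=N-M$ blocks are single qubits. We apply Eqn.~(\ref{eqn:one}) directly to the largest block, with $a=0$ and $Z=2^{j/2}\bigotimes_{b\geq2}\Theta(\chi_b)$. This family has size 1, with $\|Z\|_2=1$ and $\|Z\|=2^{-j/2}$. The left-hand side of Eqn.~(\ref{eqn:goal}) is then at most
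$$
(3/2)^M2^{-j}+N^C\theta^M2^{-j/2}.
$$
Together with Eqn.~(\ref{eqn:norm}), this gives the additional factor $2^{-(N-M)/2}$ and completes the proof.

\end{document}
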